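\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers

\newtheorem{satz}{Satz}[section]
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{corollary}[satz]{Corollary}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{assumption}[satz]{Assumption}
\newtheorem{definition}[satz]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[satz]{Remark}
\newtheorem{example}[satz]{Example}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Support and invariant sets of stochastic heat systems]{Support and invariant sets of stochastic heat systems with white noise and Lipschitz coefficients}
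\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the support of the law of a system of stochastic heat equations driven by multiplicative space-time white noise, or by other stationary Wiener processes which are not of trace class. The coefficients are only locally Lipschitz and may be arbitrarily degenerate. The support is described by a deterministic control system without Stratonovich correction, in which the controls act along all tangent vectors of short integral curves of the volatilities. As a consequence, we obtain deterministic necessary and sufficient conditions for the invariance of an arbitrary closed set.
\end{abstract}

\maketitle\thispagestyle{empty}

\section{Introduction}\label{sec-intro}

We study the stochastic partial differential equation (SPDE)
\begin{align}\label{SPDE}
\left\{
\begin{array}{rcl}
du_t & = & ( \Delta u_t + b(u_t) ) dt + \sum_{i=1}^m \sigma_i(u_t) dW_t^i \medskip
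\\ u_0 & = & g_0
\end{array}
\right.
\end{align}
for an $\bbr^d$-valued function on the torus $\bbt = \bbr^n/\bbz^n$. The drift $b$ and the volatilities $\sigma_i$ are vector fields on $\bbr^d$, which act pointwise. The Wiener processes $W^i$ are independent, stationary in space and not of trace class; the basic example is space-time white noise with $n=1$. The state space is $E = C(\bbt,\bbr^d)$ with the supremum norm, and $(S_t)_{t \geq 0}$ denotes the heat semigroup.

A closed set $K \subset E$ is called \emph{invariant} if every solution started in $K$ almost surely remains there. Typical candidates are cones of nonnegative, ordered or positive semidefinite fields. A finer problem is to find the support of the law of $u$; its solution determines all invariant sets at once. Earlier work on the two problems falls into three groups:
\begin{itemize}
\item For trace class noise and smooth volatilities, the theorem of Stroock and Varadhan \cite{SV} was extended to Hilbert spaces in \cite{Nakayama-Support}, and an invariance criterion was deduced in \cite{Nakayama}. Both results involve the Stratonovich correction. Tappe \cite{Tappe} removed the smoothness from the invariance problem, and allowed jumps, for closed convex cones generated by an unconditional Schauder basis; see also \cite{Milian, Tappe-2}. Closed sets with the Heine--Borel property are treated in \cite{AJT} for equations without an unbounded operator.

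\item For cylindrical noise, invariance has been studied for abstract controlled equations. In \cite{BQT} a necessary condition is given for convex sets, and it is shown to be sufficient in special cases. In \cite{Goreac} there are a necessary and a sufficient stochastic tangency condition for closed sets, which match when the volatility is Hilbert--Schmidt.

\item For a single equation with space-time white noise and a smooth volatility, Bally, Millet and Sanz-Sol\'e \cite{BMS} showed that the support is obtained by replacing the noise with a control. Chouk and Friz \cite{CF} found that a divergent renormalization constant can enlarge the support of a singular SPDE. Hairer and Sch\"onbauer \cite{HS} described the support for a large class of singular systems through a coset in the renormalization group. These results rest on Taylor expansions of the coefficients.
\end{itemize}
For (\ref{SPDE}) with Lipschitz coefficients, the Stratonovich correction is an infinite constant times a derivative which need not exist. We show that the support nevertheless has an explicit deterministic description. We are not aware of an earlier support theorem for general Lipschitz volatilities in this setting, even for $d=1$. Our hypotheses are the following:
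\begin{itemize}
\item The noise excites every Fourier mode, has infinite trace, and satisfies a Dalang-type condition; see Assumption \ref{ass-noise}.

\item As in \cite{Tappe}, the coefficients are locally Lipschitz with linear growth; see Assumption \ref{ass-coeff}.
\end{itemize}
Let $(\Phi_s^i)_{s \in \bbr}$ be the flow of $\sigma_i$ on $\bbr^d$. For $r \geq 0$ we introduce the space of vector fields
\begin{align}\label{def-V}
\calv_r := {\rm span} \{ \sigma_i \circ \Phi_s^i : i = 1,\ldots,m \text{ and } |s| \leq r \}.
\end{align}
Thus, at a point $y$ we admit every tangent vector of the integral curve of $\sigma_i$ through $y$ up to time $r$, translated back to $y$. These fields are again locally Lipschitz with linear growth. Given $T > 0$ and $g_0 \in E$, let $\cals_r \subset C([0,T],E)$ be the set of mild solutions of
\begin{align}\label{control}
\partial_t f = \Delta f + b(f) + \sum_{j=1}^J h_j(t,x) \tau_j(f), \quad f_0 = g_0,
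\end{align}
where $J$ is finite, $\tau_j \in \calv_r$ and $h_j \in C([0,T] \times \bbt)$. This is our main result.

\begin{theorem}\label{thm-main}
Under Assumptions \ref{ass-noise} and \ref{ass-coeff}, the following holds for all $T > 0$ and $g_0 \in E$:
\begin{enumerate}
\item The support of the law of $u$ in $C([0,T],E)$ is $\bigcap_{r > 0} \overline{\cals_r}$.

\item For every $r > 0$, the support of the law of $u_T$ in $E$ is the closure of $\{ f_T : f \in \cals_r \}$.
\end{enumerate}
\end{theorem}

Replacing the noise with a control gives the set $\cals_0$. For systems this set is too small in general. In three situations the parameter $r$ disappears.

\begin{corollary}\label{cor-support}
In the setting of Theorem \ref{thm-main}, the support of the law of $u$ is as follows:
\begin{enumerate}
\item If every integral curve of every $\sigma_i$ lies on a straight line, in particular if $d=1$, then it is $\overline{\cals_0}$.

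\item If $\sigma_i \in C^1$ and $D\sigma_i \, \sigma_i$ is locally Lipschitz for every $i$, then it is the closure of the set of solutions of
\begin{align*}
\partial_t f = \Delta f + b(f) + \sum_{i=1}^m \big( h_i \, \sigma_i(f) + k_i \, D\sigma_i(f) \sigma_i(f) \big), \quad f_0 = g_0,
\end{align*}
with arbitrary $h_i,k_i \in C([0,T] \times \bbt)$.

\item If $\{ \tau(y) : \tau \in \calv_r \} = \bbr^d$ for all $y \in \bbr^d$ and $r > 0$, then it consists of all $f \in C([0,T],E)$ with $f_0 = g_0$.
\end{enumerate}
\end{corollary}

The first statement is the description from \cite{BMS}, now for Lipschitz volatilities. By the third, a single noise can give full support to a system of any size. Theorem \ref{thm-main} also solves the invariance problem for (\ref{SPDE}). We write $d_K$ for the distance to $K$.

\begin{theorem}\label{thm-inv}
Let Assumptions \ref{ass-noise} and \ref{ass-coeff} hold, let $K \subset E$ be closed, and let $r > 0$. The following are equivalent:
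\begin{enumerate}
\item[(i)] $K$ is invariant for the SPDE (\ref{SPDE}).

\item[(ii)] $K$ is invariant for $\partial_t f = \Delta f + b(f)$, and for $\partial_t f = h \tau(f)$ whenever $h \in C(\bbt)$ and $\tau \in \calv_r$.

\item[(iii)] For all $g \in K$ and all finite families $h_j \in C(\bbt)$, $\tau_j \in \calv_r$ we have
\begin{align*}
\lim_{t \downarrow 0} \frac{1}{t} d_K \Big( S_t g + t \Big( b(g) + \sum_j h_j \tau_j(g) \Big) \Big) = 0.
\end{align*}
\end{enumerate}
\end{theorem}

By (ii), the drift can never compensate the noise, in contrast to the trace class case. For pointwise convex constraints the conditions become elementary. A vector $p$ is an \emph{inward normal} of a convex set $\Gamma$ at $y \in \Gamma$ if $\langle p,z-y \rangle \geq 0$ for all $z \in \Gamma$.

\begin{corollary}\label{cor-convex}
Let Assumptions \ref{ass-noise} and \ref{ass-coeff} hold, and let $\Gamma \subset \bbr^d$ be closed and convex. Then $C(\bbt,\Gamma)$ is invariant for (\ref{SPDE}) if and only if for every $y \in \Gamma$
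\begin{align}\label{cond-drift}
&\langle p,b(y) \rangle \geq 0 \quad \text{for all inward normals $p$ at $y$,}
\\ \label{cond-face} &y \pm s \sigma_i(y) \in \Gamma \quad \text{for some $s > 0$ and all $i = 1,\ldots,m$.}
\end{align}
\end{corollary}

For a polyhedral cone, (\ref{cond-face}) is the condition $\langle p,\sigma_i(y) \rangle = 0$ familiar from \cite{Tappe}. For curved cones it is much more restrictive.

We point out the limits of these results. We use the uniform topology, whereas \cite{BMS} uses H\"older norms. Unlike \cite{Tappe}, we treat neither jumps nor abstract generators.

The proof of Theorem \ref{thm-main} has three steps:
\begin{enumerate}
\item The control system can perform the Euler step $y \mapsto y + w \sigma_i(y)$ up to an error $O(|w|^3)$. This shows that $u \in \overline{\cals_r}$; see Proposition \ref{prop-upper}.

\item The main step is an exchange of noises; see Proposition \ref{prop-exchange}. After each short time interval we remove the low modes of the noise by running the flows $\Phi^i$ backwards. Then we insert another Gaussian field with the same pointwise variance. The two second order terms cannot be computed, but they have the same law, and so they cancel in the mean. The variance of the low modes is unbounded. Hence we can replace the noise with a Brownian motion of any strength, including zero.

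\item The heat semigroup averages fast spatial oscillations, so the values which can be reached instantly form a convex set. By the second step this set is invariant for a driftless diffusion. A martingale cannot leave a face of a convex set, and this yields the directions (\ref{def-V}) with both signs; see Proposition \ref{prop-pointwise}.
\end{enumerate}
Several ingredients come from earlier work. Subtracting a part of the noise by Girsanov's theorem is the method of \cite{MS, BMS}. The use of the flows $\Phi^i$ goes back to \cite{Doss, Sussmann}, the role of a divergent constant was recognized in \cite{CF, HS}, and convexification by fast oscillation is classical in control theory \cite{Warga}.

Section \ref{sec-framework} contains the framework, and Section \ref{sec-upper} the first step. In Section \ref{sec-blocked} we introduce the notion of a blocked state, which is used for the other two steps in Sections \ref{sec-exchange} and \ref{sec-pointwise}. The support theorem is proved in Section \ref{sec-main}, and the invariance results in Section \ref{sec-inv}. Examples follow in Section \ref{sec-examples}. Appendix \ref{app-stability} provides stability results, and Appendix \ref{app-faces} a lemma about faces of convex sets.

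\section{Mathematical framework and preliminary results}\label{sec-framework}

We work on a stochastic basis $(\Omega,\calf,(\calf_t)_{t \geq 0},\bbp)$ which carries as many independent Brownian motions as we need. We write $\| \cdot \|$ for the (essential) supremum norm and $\| \cdot \|_p$ for the norm of $L^p(\Omega)$. Elements of $L^{\infty} = L^{\infty}(\bbt,\bbr^d)$ are represented by bounded Borel functions. For questions of measurability we regard $L^{\infty}$ as a subset of $L^2(\bbt,\bbr^d)$.

\begin{assumption}\label{ass-noise}
We are given a finite, nonnegative, symmetric measure $\Lambda$ on $\bbt$ whose Fourier coefficients $\lambda_k$, $k \in \bbz^n$, are strictly positive and satisfy
\begin{align}\label{noise}
\sum_{k} \lambda_k = \infty \quad \text{and} \quad \sum_{k} \lambda_k e^{-4 \pi^2 |k|^2 t} \leq C t^{\kappa-1}, \quad t \in (0,1],
\end{align}
for some $\kappa \in (0,1)$.
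\end{assumption}

With the orthonormal basis $e_k(x) := \cos(2 \pi k \cdot x) + \sin(2 \pi k \cdot x)$ and independent Brownian motions $\beta^{i,k}$, the noise is
\begin{align*}
W_t^i := \sum_{k \in \bbz^n} \sqrt{\lambda_k} \, e_k \, \beta_t^{i,k}.
\end{align*}
Space-time white noise corresponds to $n=1$, $\Lambda = \delta_0$ and $\kappa = 1/2$. In any dimension we may take the Bessel kernels $\lambda_k = (1 + 4\pi^2|k|^2)^{-\alpha/2}$ with $(n-2)^+ < \alpha \leq n$.

Let $L^N$ be the part of $W = (W^1,\ldots,W^m)$ with $|k| \leq N$, and let $Z^N := W - L^N$. Since $e_k^2 + e_{-k}^2 = 2$, for every $x$ the process $L^N(x)$ is a Brownian motion in $\bbr^m$ with covariance matrix $v_N \Id$, where
\begin{align*}
v_N := \sum_{|k| \leq N} \lambda_k \to \infty.
\end{align*}

\begin{assumption}\label{ass-coeff}
The functions $b,\sigma_1,\ldots,\sigma_m : \bbr^d \to \bbr^d$ are locally Lipschitz and have at most linear growth.
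\end{assumption}

We write $\sigma$ for the matrix with columns $\sigma_i$, and set $\gamma := \kappa/4$. The heat kernel $p_t$ satisfies
\begin{align}\label{kernel}
\| p_t(x-\cdot) - p_s(y-\cdot) \|_{L^1} \leq C \bigg( 1 \wedge \frac{t-s+|x-y|^2}{s} \bigg)^{1/2}, \quad 0 < s \leq t.
\end{align}

\begin{lemma}\label{lemma-conv}
Let $Z$ be $W$, $L^N$, $Z^N$, a finite dimensional Brownian motion, or $Z_t = t$. Let $H$ be a predictable random field, let $p \geq 2$, and suppose that $c(s) := \sup_y \| H_s(y) \|_p$ is bounded on $[0,T]$. Then $I_t := \int_0^t S_{t-s} H_s dZ_s$ satisfies
\begin{align}\label{conv-1}
\| I_t(x) \|_p^2 &\leq C \int_0^t (t-s)^{\kappa-1} c(s)^2 ds,
\\ \label{conv-2} \| I_t(x) - I_s(y) \|_p &\leq C ( |t-s| + |x-y|^2 )^{\gamma} \sup_{[0,T]} c,
\end{align}
with $C$ independent of $N$ and $H$.
\end{lemma}

\begin{proof}
We may assume that $H$ is scalar. For a bounded deterministic function $\psi$ we have
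\begin{align*}
\sum_k \lambda_k \langle \psi H_s,e_k \rangle^2 = \iint (\psi H_s)(y) (\psi H_s)(y-z) \Lambda(dz) dy.
\end{align*}
The $L^{p/2}(\Omega)$-norm of this sum, and hence of every partial sum, is at most $\| \psi \|_{L^1} \| \, |\psi| * \Lambda \| \, c(s)^2$. By (\ref{noise}) we have $\| p_s * \Lambda \| \leq C s^{\kappa-1}$. Burkholder's inequality with a heat kernel as $\psi$ gives (\ref{conv-1}). For (\ref{conv-2}) we use (\ref{conv-1}) on the interval between $s$ and $t$. On the remaining interval $\psi$ is a difference of two heat kernels, and we use (\ref{kernel}) with the exponent $1/2$ lowered to $\kappa/2$. For the last two choices of $Z$ the same argument applies with the bound $\| \psi \|_{L^1}^2 c(s)^2$.
\end{proof}

By Kolmogorov's criterion, convolutions with uniformly bounded integrands are bounded in probability in some H\"older space on $[0,T] \times \bbt$. As in \cite{Walsh, Dalang}, Picard iteration and truncation show that (\ref{SPDE}) has a unique mild solution for every initial value $g \in L^{\infty}$. It has the Markov property, and $u_t - S_t g$ is continuous on $[0,T] \times \bbt$. Gronwall's lemma is always understood to include the version with kernel $(t-s)^{\kappa-1}$; see \cite[Lemma 7.1.1]{Henry}.

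\emph{Until the end of the proof of Proposition \ref{prop-lower}, and in Appendix \ref{app-stability}, we assume that $b$ and $\sigma$ are bounded and Lipschitz.} The general case will follow by localization.

A function $G(x,y)$ on $\bbt \times \bbr^d$ is called \emph{admissible} if it is bounded, Borel, and Lipschitz in $y$ uniformly in $x$. We write $G(g)$ for $x \mapsto G(x,g(x))$. We shall use auxiliary equations
\begin{align}\label{aux}
dV_t = (\Delta V_t + b(V_t)) dt + \sigma(V_t) dZ_t + G(V_t) dB_t,
\end{align}
where $Z \in \{ 0,W,L^N,Z^N \}$, the matrix $G$ is admissible, and $B$ is a finite dimensional Brownian motion independent of $Z$. The solution operator of $\partial_t f = \Delta f + b(f)$ is denoted by $P_t$, and the time one map of a vector field $\tau$ by $\exp(\tau)$. Finally, for $\delta > 0$ we set
\begin{align*}
\vartheta_{\delta}(g,x) := \delta^{\gamma} + \int_{\bbt} p_{\delta}(x-y) |g(y)-g(x)| dy.
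\end{align*}

\section{Approximation of the solution by controlled paths}\label{sec-upper}

\begin{proposition}\label{prop-upper}
For every $r > 0$ we have $u \in \overline{\cals_r}$ almost surely.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma-stability}, the solution $V$ of (\ref{SPDE}) with $L^N$ in place of $W$ converges to $u$ as $N \to \infty$. It is therefore enough to treat $V$ for fixed $N$. For $w \in \bbr$ we set
\begin{align*}
\zeta_w^i := w \sigma_i - (\Phi_w^i - \Id) = \int_0^w (\sigma_i - \sigma_i \circ \Phi_s^i) ds \quad \text{and} \quad \Theta_w^i := \Phi_w^i \circ \exp(\zeta_w^i).
\end{align*}
For $|w| \leq 1$ we have $\| \zeta_w^i \| \leq Cw^2$, and both $\zeta_w^i$ and $\Phi_w^i - \Id$ have Lipschitz constant at most $C|w|$. Hence $y' := \exp(\zeta_w^i)(y)$ satisfies
\begin{align*}
y' = y + \zeta_w^i(y) + O(|w|^3) \quad \text{and} \quad \Phi_w^i(y') - y' = \Phi_w^i(y) - y + O(|w|^3).
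\end{align*}
Adding these identities, and using the boundedness of $\sigma_i$ for $|w| > 1$, we get for all $w$
\begin{align}\label{euler}
|\Theta_w^i(y) - y - w \sigma_i(y)| \leq C|w|^3 \quad \text{and} \quad |\Theta_w^i(y) - y| \leq C|w|.
\end{align}

Let $t_k = k\delta$ be an equidistant grid of $[0,T]$, and let $w_k := L_{t_k}^N - L_{t_{k-1}}^N$. Let $X$ start at $g_0$ and follow $P_t$ between the grid points. At time $t_k$ we apply the maps $\Theta_{w_k^i(x)}^i$, $i = 1,\ldots,m$, successively to the value at $x$. The argument of the $i$-th map is independent of the centered variable $w_k^i(x)$. Its distance from $X_{t_{k-1}}(x)$ is at most $C(|w_k(x)| + \vartheta_{\delta}(X_{t_{k-1}},x))$. By (\ref{euler}), Lemma \ref{lemma-kicks} applies with $Z = 0$, $G = 0$ and $G' dB = \sigma dL^N$. Thus $X \to V$ uniformly in probability as $\delta \to 0$.

Since $\max_k \| w_k \| \to 0$, it remains to show that
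\begin{align}\label{dist-X}
\inf_{f \in \cals_r} \| X - f \| \leq C \max_k \| w_k \| \quad \text{whenever $\max_k \| w_k \| \leq r$.}
\end{align}
Each jump of $X$ is a composition of $2m$ time one maps of the fields $\zeta_{w_k^i(x)}^i(y)$ and $w_k^i(x) \sigma_i(y)$. These fields are uniform limits of finite sums $\sum_j h_j(x) \tau_j(y)$ with $h_j \in C(\bbt)$ and $\tau_j \in \calv_r$; for the first of them, interpolate the Lipschitz map $s \mapsto \sigma_i \circ \Phi_s^i$ piecewise linearly. We multiply the fields by $\varrho$ and add them to the deterministic equation on consecutive intervals of length $1/\varrho$ after each $t_k < T$. By Gronwall's lemma the resulting solution belongs to $\overline{\cals_r}$. Let $\varrho \to \infty$. By Lemma \ref{lemma-fast} its distance from $X$ tends to zero outside these intervals and the point $T$. There the distance is at most $C \max_k \| w_k \| + o(1)$. This proves (\ref{dist-X}).
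\end{proof}

\begin{remark}\label{rem-smooth}
Suppose that $\sigma_i \in C^1$ and that $D\sigma_i \, \sigma_i$ is Lipschitz. Then $\zeta_w^i$ differs from $-\frac{1}{2} (w^2 \wedge 1) D\sigma_i \, \sigma_i$ by $O(|w|^3)$, and (\ref{euler}) still holds if we use this field instead. Hence Proposition \ref{prop-upper} remains true with $\calv_r$ replaced by the span of the fields $\sigma_i$ and $D\sigma_i \, \sigma_i$.
\end{remark}

\section{Blocked states}\label{sec-blocked}

For the converse inclusion we study the states from which a given path cannot be followed. In Sections \ref{sec-blocked}--\ref{sec-pointwise} we fix $f \in C([0,T],E)$ and $\epsilon,\eta > 0$.

\begin{definition}
A state $g \in L^{\infty}$ is \emph{blocked at time} $t \in [0,T)$ if the solution of (\ref{SPDE}) started from $g$ at time $t$ satisfies
\begin{align}\label{blocked}
\bbp \Big( \sup_{s \in [t,T]} \| u_s - f_s \| < \epsilon \text{ and } \| u_T - f_T \| < \eta \Big) = 0.
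\end{align}
Let $X$ be a process on $[t,t'] \subset [0,T)$ which starts from a state blocked at time $t$. We say that $X$ \emph{stays blocked} if $X_{t'}$ is blocked at time $t'$, almost surely on the event $\{ \sup_{s \in [t,t']} \| X_s - f_s \| < \epsilon \}$.
\end{definition}

By the Markov property, solutions of (\ref{SPDE}) stay blocked.

\begin{lemma}\label{lemma-closed}
Let $t \leq t_j \to t < T$, let $g_j \to g$ weakly$^*$ in $L^{\infty}$, and suppose that $\limsup_j \| g_j - f_t \| < \epsilon$. If each $g_j$ is blocked at time $t_j$, then $g$ is blocked at time $t$.
\end{lemma}

\begin{proof}
Let $u^j$ and $u$ be the solutions started from $g_j$ and $g$ at time zero. By Lemma \ref{lemma-stability} we may assume that $I_s^j := u_s^j - S_s g_j$ converges uniformly to $u_s - S_s g$, almost surely. We have
\begin{align*}
\| u_s^j - f_{t_j+s} \| \leq \| g_j - f_t \| + \| S_s f_t - f_{t_j+s} \| + \| I_s^j \|.
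\end{align*}
Hence there is a random $s_0 > 0$ such that the supremum of the left-hand side over $[0,s_0]$ is less than $\epsilon$ for large $j$. On $[s_0,T]$ we have $u^j \to u$ uniformly. Consequently, if the event in (\ref{blocked}) occurs for $(t,g)$, then it occurs for $(t_j,g_j)$ for all large $j$. It is therefore a null set.
\end{proof}

In particular, the property of staying blocked passes to uniform limits in probability.

\begin{lemma}\label{lemma-flow}
Let $g$ be blocked at time $t$, and let $w \in L^{\infty}(\bbt,\bbr)$ satisfy $\| g - f_t \| + \| \sigma_i \| \, \| w \| < \epsilon$. Then $x \mapsto \Phi_{w(x)}^i(g(x))$ is blocked at time $t$.
\end{lemma}

\begin{proof}
Using Fej\'er means and Lemma \ref{lemma-closed}, we may assume that $w$ is a trigonometric polynomial. Let $u^{\varrho}$ solve (\ref{SPDE}) on $[t,t+1/\varrho]$ with initial value $g$ and additional drift $\varrho w \sigma_i(u^{\varrho})$. Since all $\lambda_k$ are positive, Girsanov's theorem shows that $u^{\varrho}$ stays blocked. As $\varrho \to \infty$, Lemma \ref{lemma-conv} gives
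\begin{align*}
\sup_s \| u_s^{\varrho} - f_s \| \leq \| g - f_t \| + \| \sigma_i \| \, \| w \| + o(1)
\end{align*}
in probability. By Lemma \ref{lemma-fast}, the terminal value converges to $\Phi_w^i(g)$ in $L^2(\bbt)$, in probability. We apply Lemma \ref{lemma-closed} along an almost surely convergent subsequence.
\end{proof}

\section{Exchange of the noise}\label{sec-exchange}

The next result is the only place where we use that the trace is infinite. Note that there is no restriction on the size of $c$.

\begin{proposition}\label{prop-exchange}
Let $c$ be a real-valued admissible function, let $\beta$ be a real Brownian motion, and let $i \in \{ 1,\ldots,m \}$. Then the solutions of
\begin{align}\label{one-mode}
dV_t = (\Delta V_t + b(V_t)) dt + c(V_t) \sigma_i(V_t) d\beta_t
\end{align}
stay blocked.
\end{proposition}

For $w \in \bbr^m$ we set $\Psi_w := \Phi_{w_m}^m \circ \cdots \circ \Phi_{w_1}^1$. Both $\Psi_w$ and its inverse satisfy
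\begin{align}\label{Psi-1}
|\Psi_w^{\pm 1}(y) - y| \leq C|w| \quad \text{and} \quad {\rm Lip}(\Psi_w^{\pm 1} - \Id) \leq e^{C|w|} - 1,
\end{align}
and we have
\begin{align}\label{Psi-2}
|\Psi_w(y) - y - \sigma(y) w| \leq C|w|^2.
\end{align}

\begin{lemma}\label{lemma-step}
Fix $N$ and $p \geq 2$. Let $u$ solve (\ref{SPDE}) with initial value $g \in L^{\infty}$, and let $\delta \in (0,1]$ and $x \in \bbt$. Set $w := L_{\delta}^N(x)$, and let $w'$ have the same law as $w$ and be independent of $W$. Then
\begin{align*}
J := \Psi_{w'} \big( \Psi_w^{-1}(u_{\delta}(x)) \big) - u_{\delta}(x)
\end{align*}
satisfies, with $\vartheta := \vartheta_{\delta}(g,x)$ and $C$ independent of $g$, $\delta$ and $x$,
\begin{align*}
\| J - \sigma(g(x)) (w' - w) \|_p \leq C \sqrt{\delta} \, \vartheta \quad \text{and} \quad |\bbe[J]| \leq C \delta \vartheta.
\end{align*}
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ refers to all $L^q(\Omega)$-norms with $q < \infty$. Let $\bar{u}$ be the solution with initial value $g$ and noise $Z^N$, and put $z := \bar{u}_{\delta}(x)$. Then $z$, $w$ and $w'$ are independent.

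For $s \leq \delta$, both $u_s(y)$ and $\bar{u}_s(y)$ equal $S_s g(y) + O(\delta^{\gamma})$ by (\ref{conv-1}). In particular $z = g(x) + O(\vartheta)$. Since $L^N$ has finitely many modes, Gronwall's lemma gives $u_s(y) - \bar{u}_s(y) = O(\sqrt{\delta})$. Inserting this into (\ref{conv-1}), we obtain
\begin{align*}
u_{\delta}(x) - z = \bigg( \int_0^{\delta} S_{\delta-s} \sigma(u_s) dL_s^N \bigg)(x) + O(\delta^{1/2+\gamma}).
\end{align*}
The semigroup property yields $(S_{\delta-s} |S_s g - g(x)|)(x) \leq \vartheta$. Therefore, for $|k| \leq N$,
\begin{align*}
S_{\delta-s}(\sigma(u_s) e_k)(x) = \sigma(g(x)) e_k(x) + O(\vartheta),
\end{align*}
and so $u_{\delta}(x) = z + \sigma(g(x)) w + O(\sqrt{\delta} \vartheta)$. By (\ref{Psi-2}) this means
\begin{align*}
u_{\delta}(x) = \Psi_w(z) + O(\sqrt{\delta} \vartheta).
\end{align*}
Put $y_1 := \Psi_w^{-1}(u_{\delta}(x))$. The Lipschitz constants in (\ref{Psi-1}) are $O(\sqrt{\delta})$. Hence $y_1 = z + O(\sqrt{\delta} \vartheta)$, and
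\begin{align*}
y_1 - u_{\delta}(x) &= z - \Psi_w(z) + O(\delta \vartheta),
\\ \Psi_{w'}(y_1) - y_1 &= \Psi_{w'}(z) - z + O(\delta \vartheta).
\end{align*}
Adding the two lines gives
\begin{align*}
J = \Psi_{w'}(z) - \Psi_w(z) + O(\delta \vartheta).
\end{align*}
The first estimate now follows from (\ref{Psi-2}). The second follows because $(z,w)$ and $(z,w')$ have the same law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exchange}]
All processes below are defined on $[t,t'] \subset [0,T)$ and start from the same blocked state.

\emph{Step 1.} Let $a$ be an admissible $m \times l$ matrix with $a a^{\top} = v_N \Id$, and let $B'$ be an $l$-dimensional Brownian motion independent of $W$. We claim that the solution of
\begin{align}\label{exchanged}
dV_s = (\Delta V_s + b(V_s)) ds + \sigma(V_s) dZ_s^N + \sigma(V_s) a(V_s) dB_s'
\end{align}
stays blocked. Take an equidistant grid $(t_k)$ of $[t,t']$ with mesh $\delta$. Let $X$ solve the original equation (\ref{SPDE}) between the grid points, and set
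\begin{align*}
X_{t_k}(x) &:= \Psi_{w_k'(x)} \big( \Psi_{w_k(x)}^{-1}(X_{t_k-}(x)) \big), \quad \text{where}
\\ w_k &:= L_{t_k}^N - L_{t_{k-1}}^N \quad \text{and} \quad w_k' := a(X_{t_{k-1}}) (B_{t_k}' - B_{t_{k-1}}').
\end{align*}
Conditionally on $\calf_{t_{k-1}}$, the variables $w_k(x)$ and $w_k'(x)$ have the same law, so Lemma \ref{lemma-step} applies. Let $B$ consist of $B'$ and the Brownian motions in $L^N$. Then the hypotheses of Lemma \ref{lemma-kicks} hold with
\begin{align*}
Z = Z^N, \quad G \, dB = \sigma \, dL^N \quad \text{and} \quad G' dB = \sigma a \, dB' - \sigma \, dL^N.
\end{align*}
Thus, along a sequence $\delta \to 0$, almost surely $X \to V$ uniformly and $\max_k (\| w_k \| + \| w_k' \|) \to 0$.

On the event $\{ \sup_s \| V_s - f_s \| < \epsilon \}$, the distance between $X$ and $f$ eventually stays below $\epsilon$ by a fixed margin. We use the Markov property between the grid points, and Lemma \ref{lemma-flow} for the $2m$ flows at each grid point. By induction over $k$, the state $X_{t'}$ is then blocked, almost surely. By Lemma \ref{lemma-closed}, so is $V_{t'}$.

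\emph{Step 2.} Let $N$ be so large that $v_N \geq 1 + \| c \|^2$. Let $a_0$ be $c$ times the $i$-th unit vector of $\bbr^m$. The diagonal matrix $\theta := (v_N \Id - a_0 a_0^{\top})^{1/2}$ is admissible. We apply Step 1 to
\begin{align*}
a := \big( a_0, \ \theta \cos(2 \pi M x_1), \ \theta \sin(2 \pi M x_1) \big),
\end{align*}
with $\beta$ as the first component of $B'$.

Let $M \to \infty$. For a fixed bounded integrand, the stochastic convolutions containing the oscillating factors tend to zero, by the Riemann--Lebesgue lemma and dominated convergence. By Lemma \ref{lemma-stability}, the solutions of (\ref{exchanged}) converge to the solution of (\ref{one-mode}) with the additional term $\sigma(V) dZ^N$. Now let $N \to \infty$. For a fixed bounded integrand, the variance of the convolution with $Z^N$ is the tail of a convergent series. So Lemma \ref{lemma-stability} removes this term as well. Both limits are uniform in probability, and hence the solution of (\ref{one-mode}) stays blocked.
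\end{proof}

\section{Pointwise changes of the state}\label{sec-pointwise}

We fix $r > 0$ and assume in this section that
\begin{align}\label{def-ell}
\epsilon > \ell_r(f) := \max \{ |\Phi_s^i(y) - y| : y \in f([0,T] \times \bbt), \ |s| \leq r, \ i \leq m \}.
\end{align}

\begin{proposition}\label{prop-pointwise}
There is $\nu > 0$ with the following property. Let $g$ be blocked at a time $t < T$, with $\| g - f_t \| \leq \nu$. Let $g'$ be a Borel function such that each $g'(x)$ is reached from $g(x)$ along an integral curve of some field in $\calv_r$, of length at most $\nu$. Then $g'$ is blocked at time $t$.
\end{proposition}

For the proof we choose $\ell_r(f) < \epsilon_0 < \epsilon_1 < \epsilon$. Fix $t < T$, and let $\calk$ be the set of states $g$ which are blocked at time $t$ and satisfy $\| g - f_t \| \leq \epsilon_1$. By Lemma \ref{lemma-closed}, this set is sequentially weakly$^*$ closed.

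Let $Q \subset \bbr^d$ be a closed ball. We say that $(g,I)$ \emph{fits} $Q$ if $g \in \calk$, the set $I \subset \bbt$ is Borel, and
\begin{align*}
g(x) \in Q \subset \{ z : |z - f_t(x)| \leq \epsilon_1 \} \quad \text{for all $x \in I$.}
\end{align*}
For $\theta \in C(Q,Q)$ let $\theta^I g$ be equal to $\theta \circ g$ on $I$, and to $g$ elsewhere. We define
\begin{align*}
\calm &:= \{ \theta \in C(Q,Q) : \theta^I g \in \calk \text{ whenever $(g,I)$ fits $Q$} \},
\\ \Gamma(y) &:= \overline{\{ \theta(y) : \theta \in \calm \}}, \quad y \in Q.
\end{align*}

\begin{lemma}\label{lemma-M}
Each $\Gamma(y)$ is convex, contains $y$, and is mapped into itself by every $\theta \in \calm$. Moreover, let $(g,I)$ fit $Q$, and let $g'$ be a Borel function with $g'(x) \in \Gamma(g(x))$ on $I$ and $g' = g$ elsewhere. Then $g' \in \calk$.
\end{lemma}

\begin{proof}
The set $\calm$ contains $\Id$ and is closed under composition. Let $\theta_1,\theta_2 \in \calm$ and $s \in [0,1]$, and choose Borel sets $A_j$ with $\one_{A_j} \to s$ weakly$^*$. If $(g,I)$ fits $Q$, then the states $\theta_1^{I \cap A_j} \theta_2^{I \setminus A_j} g \in \calk$ converge weakly$^*$ to $(s\theta_1 + (1-s)\theta_2)^I g$. So $\calm$ is convex, and the first assertion follows.

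Let $(\theta_j)$ be a dense sequence in $\calm$, and let $\alpha > 0$. Let $I_j$ be the set of $x \in I$ for which $j$ is the first index with $|\theta_j(g(x)) - g'(x)| < \alpha$. These sets form a partition of $I$. Applying $\theta_j$ on $I_j$ successively and passing to the limit, we find an element of $\calk$ within distance $\alpha$ of $g'$. Now let $\alpha \to 0$.
\end{proof}

\begin{lemma}\label{lemma-SDE}
Let $\chi(z)$ be the distance from $z$ to $\bbr^d \setminus Q$. For all $i$ and $y \in Q$, the set $\Gamma(y)$ is invariant for the equation $dY = (\chi \sigma_i)(Y) d\beta$ in $\bbr^d$.
\end{lemma}

\begin{proof}
Fix $s > 0$. By Kolmogorov's criterion, the solution $Y_s$, as a function of its starting point, is a random element of $C(Q,Q)$. By Lemma \ref{lemma-M} it suffices to show that $Y_s \in \calm$ almost surely. For this we prove that $(Y_s)^I g \in \calk$ almost surely for each $(g,I)$ which fits $Q$. Indeed, the closed set $\{ \theta : \theta^I g \in \calk \}$ then contains the support of the law of $Y_s$, and hence so does $\calm$.

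Let $V$ solve (\ref{one-mode}) on $[t,t+s/\varrho]$ with $V_t = g$ and $c(x,z) = \sqrt{\varrho} \, \one_I(x) \chi(z)$. Choose $\alpha > 0$ with $\epsilon_1 + 3\alpha < \epsilon$. For large $\varrho$, the process
\begin{align*}
A_q := S_{q-t} f_t + \int_t^q S_{q-q'} b(V_{q'}) dq', \quad q \in [t,t+s/\varrho],
\end{align*}
and the path $f$ both stay within distance $\alpha$ of $f_t$. The difference $U := V - A$ satisfies $dU = \Delta U dq + H d\beta$ with $\| U_t \| \leq \epsilon_1$. Here $H$ is bounded and vanishes where $|U| > \epsilon_1 + \alpha$.

Let $\psi \geq 0$ be a convex $C^2$-function with bounded Hessian whose zero set is $\{ |z| \leq \epsilon_1 + \alpha \}$. We apply It\^o's formula to $\psi(S_h U_q(x))$ and integrate over $x$. The contribution of the Laplacian is nonpositive, so
\begin{align*}
\bbe \int_{\bbt} \psi(S_h U_q) dx \leq \frac{1}{2} \bbe \int_t^q \int_{\bbt} D^2 \psi(S_h U)(S_h H,S_h H) \, dx \, dq'.
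\end{align*}
As $h \downarrow 0$ the right-hand side tends to zero, because $D^2\psi(U)(H,H) = 0$. Hence $\| U_q \| \leq \epsilon_1 + \alpha$, and $\| V_q - f_q \| \leq \epsilon_1 + 3\alpha$ for all $q$.

By Proposition \ref{prop-exchange}, the state $V_{t+s/\varrho}$ is therefore almost surely blocked at time $t+s/\varrho$. Letting $\varrho \to \infty$, we obtain $(Y_s)^I g \in \calk$ from Lemmas \ref{lemma-fast} and \ref{lemma-closed}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pointwise}]
By compactness there is $\nu \in (0,\epsilon_1 - \epsilon_0)$, independent of $t$, such that
\begin{align}\label{choice-nu}
|\Phi_s^i(z) - y| < \epsilon_0 \quad \text{for all $y \in f([0,T] \times \bbt)$, $|z-y| < 4\nu$, $|s| \leq r$ and $i \leq m$.}
\end{align}
We split $\bbt$ into finitely many Borel sets $I$, on each of which $f_t$ stays within distance $\nu$ of one of its values $y_I$. We change $g$ into $g'$ on one set $I$ at a time. Let $Q$ be the closed ball with center $y_I$ and radius $\epsilon_0$. The current state together with $I$ fits $Q$. By Lemma \ref{lemma-M}, it suffices to show for $x \in I$ that $g'(x)$ belongs to $\Gamma := \Gamma(g(x))$.

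Let $z \in \Gamma$ with $|z - y_I| < 4\nu$. By (\ref{choice-nu}), the arc $\Phi_s^i(z)$, $|s| \leq r$, lies in the interior of $Q$. It is therefore a part of the integral curve of $\chi \sigma_i$ through $z$. By Lemmas \ref{lemma-SDE} and \ref{lemma-faces}, it lies in the face of $\Gamma$ which has $z$ in its relative interior. So all vectors $\tau(z)$, $\tau \in \calv_r$, are parallel to this face, and hence tangent to $\Gamma$ at $z$. The integral curve from $g(x) \in \Gamma$ to $g'(x)$ stays within distance $3\nu$ of $y_I$. By Nagumo's theorem it stays in $\Gamma$.
\end{proof}

\section{Proof of the main result}\label{sec-main}

\begin{proposition}\label{prop-lower}
Let $r > 0$, $f \in \cals_r$, $\epsilon > \ell_r(f)$ and $\eta > 0$. Then
\begin{align*}
\bbp \Big( \sup_{t \in [0,T]} \| u_t - f_t \| < \epsilon \text{ and } \| u_T - f_T \| < \eta \Big) > 0.
\end{align*}
\end{proposition}

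\begin{proof}
Suppose, on the contrary, that $g_0$ is blocked at time zero. Let $U(t,x,y) := \sum_j h_j(t,x) \tau_j(y)$ be the control term of $f$. Fix $t' \in (0,T)$ and an equidistant grid $(t_k)$ of $[0,t']$ with mesh $\delta$, and define
\begin{align*}
g_k'(x) := \exp(\delta U(t_k,x,\cdot))(g_k(x)) \quad \text{and} \quad g_{k+1} := P_{\delta} g_k'.
\end{align*}
One step of this scheme has Lipschitz constant at most $1 + C\delta$ on $E$. It maps $f_{t_k}$ to $f_{t_{k+1}} + o(\delta)$, uniformly in $k$, because $f$ and the $h_j$ are uniformly continuous. Hence $g_k - f_{t_k}$ and $P_s g_k' - f_{t_k+s}$ tend to zero as $\delta \to 0$, uniformly in $k$ and $s \leq \delta$.

For small $\delta$ we can thus apply Proposition \ref{prop-pointwise} and Proposition \ref{prop-exchange} with $c = 0$ alternately. They show that every $g_k$ is blocked at time $t_k$. By Lemma \ref{lemma-closed}, the state $f_{t'}$ is blocked at time $t'$. However, by Lemma \ref{lemma-conv}, the solution started from $f_{t'}$ at time $t'$ satisfies $\sup_{s \in [t',T]} \| u_s - f_s \| \to 0$ in probability as $t' \uparrow T$. This is a contradiction.
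\end{proof}

From now on we only impose Assumptions \ref{ass-noise} and \ref{ass-coeff}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first remove the boundedness of the coefficients. Given $f$, $r$ and $\epsilon$, take a ball containing the $(\epsilon+1)$-neighborhood of the range of $f$, together with its images under $\Phi_s^i$ for $|s| \leq r$. Multiply $b$ and $\sigma$ by a smooth function with compact support which equals one on this ball. This changes neither the solution $u$ up to its exit from the ball, nor the elements of $\cals_r$ near $f$, nor $\ell_r(f)$. Hence Proposition \ref{prop-lower} holds in general. Likewise, by Proposition \ref{prop-upper}, every $f$ in the support belongs to $\overline{\cals_r}$ for all $r > 0$.

Conversely, let $f \in \bigcap_{r > 0} \overline{\cals_r}$, and choose $f^j \in \cals_{1/j}$ with $f^j \to f$. Then $\ell_{1/j}(f^j) \to 0$. By Proposition \ref{prop-lower}, every neighborhood of $f$ has positive probability. This proves the first statement.

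Since $u \in \overline{\cals_r}$ almost surely, the support of the law of $u_T$ lies in the closure of $\{ f_T : f \in \cals_r \}$. The reverse inclusion is Proposition \ref{prop-lower}, because $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-support}]
(1) The vector $\sigma_i(\Phi_s^i(y))$ is a multiple of $\sigma_i(y)$, and by Gronwall's lemma the factor can be chosen locally bounded in $(s,y)$. So every $f \in \cals_r$ solves $\partial_t f = \Delta f + b(f) + \sigma(f) h$ with a bounded Borel function $h$. Approximating $h$ boundedly and almost everywhere by continuous functions, we get $f \in \overline{\cals_0}$. Hence $\overline{\cals_r} = \overline{\cals_0}$ for all $r$.

(2) The fields $(\sigma_i \circ \Phi_s^i - \sigma_i)/s$ converge locally uniformly to $D\sigma_i \, \sigma_i$ as $s \to 0$. By Gronwall's lemma, the stated solutions belong to every $\overline{\cals_r}$. The converse inclusion follows from Remark \ref{rem-smooth} and the localization above.

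(3) Paths of the form $f_t = S_t g_0 + \int_0^t S_{t-s} U_s ds$ with continuous $U$ are dense among the paths starting from $g_0$. Given such a path and $r > 0$, by compactness finitely many $\tau_j \in \calv_r$ span $\bbr^d$ at every point of the range of $f$. The solution $(h_j)$ of $\sum_j h_j \tau_j(f) = U - b(f)$ with minimal Euclidean norm is continuous. Thus $f \in \cals_r$.
\end{proof}

\section{Necessity and sufficiency of the invariance conditions}\label{sec-inv}

We use the following theorem of Pavel \cite{Pavel}. Let $(S_t)$ be a compact $C_0$-semigroup on a Banach space, let $K$ be closed, and let $F$ be continuous. Then the semilinear equation with nonlinearity $F$ has a local $K$-valued mild solution from every $g \in K$ if and only if $d_K(S_t g + tF(g)) = o(t)$ for every $g \in K$.

\begin{proof}[Proof of Theorem \ref{thm-inv}]
By Theorem \ref{thm-main}(2) and the continuity of paths, (i) is equivalent to the invariance of $K$ for all equations (\ref{control}) with $\tau_j \in \calv_r$.

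(i) $\Rightarrow$ (ii): For the first equation we take the control zero. For the second we take the control $\varrho h$ on a time interval of length $1/\varrho$, and apply Lemma \ref{lemma-fast} after localization.

(ii) $\Rightarrow$ (iii): We apply the maps $\exp(t h_j \tau_j)$ successively to $g$, and then $P_t$. The result lies in $K$ and equals $S_t g + t ( b(g) + \sum_j h_j \tau_j(g) ) + o(t)$.

(iii) $\Rightarrow$ (i): By Pavel's theorem and uniqueness, $K$ is invariant for (\ref{control}) if the controls do not depend on time. General controls are uniform limits of controls which are piecewise constant in time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-convex}]
Multiplying $\sigma_i$ by a suitable positive smooth function makes it bounded and Lipschitz, and leaves its integral curves unchanged as sets. Hence statements (ii)--(iv) of Lemma \ref{lemma-faces} are equivalent for $\sigma_i$.

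Let $K := C(\bbt,\Gamma)$ be invariant. We apply Theorem \ref{thm-inv}(ii) to constant functions, for all $r$. It shows that $\Gamma$ is invariant for the ordinary differential equations given by $b$ and by $\pm \sigma_i \circ \Phi_s^i$, $s \in \bbr$. This yields (\ref{cond-drift}) and statement (iv) of Lemma \ref{lemma-faces}, and therefore (\ref{cond-face}).

Conversely, by (\ref{cond-drift}), (\ref{cond-face}) and Lemma \ref{lemma-faces}, each field $F(x,\cdot) := b + \sum_j h_j(x) \tau_j$ is tangent to $\Gamma$. So $\exp(tF)$ maps $K$ into itself for $t \geq 0$, and so does $S_t$. Since $S_t \exp(tF)(g) = S_t g + tF(g) + o(t)$, condition (iii) of Theorem \ref{thm-inv} holds.
\end{proof}

\section{Examples}\label{sec-examples}

In all examples there is a single noise, that is, $m = 1$.

\begin{example}
Let $d = 2$, $\sigma(y) = (-y_2,y_1)$ and $b(y) = -cy$ with $c \geq 0$. Paths in $\cals_0$ which start with values in the unit disc keep their values there. By Corollary \ref{cor-convex}, the disc is not invariant for (\ref{SPDE}), however large $c$ is. So the description of the support by $\overline{\cals_0}$ fails for systems, even for linear ones.

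If instead $\sum_k \lambda_k \leq 2c$, then It\^o's formula for a radial convex function, as in the proof of Lemma \ref{lemma-SDE}, shows that the disc is invariant. Hence our results are false for every trace class noise, and the first condition in (\ref{noise}) is sharp.
\end{example}

\begin{example}
Let $\sigma(y) = (1,\varphi_2(y_1),\ldots,\varphi_d(y_1))$, where $1,\varphi_2,\ldots,\varphi_d$ are Lipschitz functions which are linearly independent on every interval. Corollary \ref{cor-support}(3) applies. Thus, for every $d$ and every drift, the solution follows any prescribed continuous path from $g_0$ to any accuracy with positive probability.
\end{example}

\begin{example}
The intersection in Theorem \ref{thm-main}(1) is needed. Let $d = 2$, $b = 0$, $\sigma(y) = (1,y_1^+)$ and $g_0 = (-1,0)$. Any path in the support whose first component is strictly negative has second component zero. On the other hand, $\calv_r$ spans $\bbr^2$ where $-r < y_1 < 0$. So every $\cals_r$ with $r > 0$ contains paths outside the support.
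\end{example}

\begin{example}
Let $\Gamma$ be the cone of positive semidefinite matrices in the space of symmetric matrices, and let $\sigma(y) = My + yM^{\top}$. Then $\langle p,\sigma(y) \rangle = 0$ for all inward normals $p$ at $y$. Condition (\ref{cond-face}), however, forces $\sigma(y)$ to vanish on $\ker y$. Then $M^{\top}$ preserves every subspace. Consequently, unless $M$ is a multiple of the identity, no drift satisfying Assumption \ref{ass-coeff} makes the cone $C(\bbt,\Gamma)$ invariant.
\end{example}

\begin{appendix}

\section{Stability results}\label{app-stability}

Recall that $b$ and $\sigma$ are bounded and Lipschitz in this appendix. We write the mild form of (\ref{aux}) as $V = Sg + I(V)$.

\begin{lemma}\label{lemma-stability}
Let $V^j = Sg_j + I^j(V^j)$ and $V = Sg + I(V)$ solve equations of the form (\ref{aux}) with the same $B$, where the matrices $G_j$ have a common bound and a common Lipschitz constant. Suppose that $g_j \to g$ weakly$^*$, and that $I^j(V)_t(x) \to I(V)_t(x)$ in probability for all $(t,x)$. Then $I^j(V^j) \to I(V)$ uniformly on $[0,T] \times \bbt$, in probability.
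\end{lemma}

\begin{proof}
By Lemma \ref{lemma-conv}, the assumed convergence holds in $L^2(\Omega)$, uniformly in $(t,x)$. So $d_j(t) := \sup_x \| I^j(V^j)_t(x) - I(V)_t(x) \|_2^2$ satisfies
\begin{align*}
d_j(t) \leq o(1) + C \int_0^t (t-s)^{\kappa-1} \big( d_j(s) + \| S_s(g_j - g) \|^2 \big) ds.
\end{align*}
The functions $\| S_s(g_j - g) \|$ are uniformly bounded, and tend to zero uniformly for $s$ bounded away from zero. Gronwall's lemma gives $d_j \to 0$. The convergence is uniform in probability, since the fields $I^j(V^j)$ are bounded in probability in a H\"older space.
\end{proof}

\begin{lemma}\label{lemma-kicks}
Let $g \in L^{\infty}$, and let $G$ and $G'$ be admissible. For each equidistant grid $t_k = k\delta$ of $[0,T]$, let $X$ be an adapted right-continuous process which starts from $g$, solves (\ref{aux}) between the grid points, and jumps by $J_k$ at $t_k$. Set $B^k := B_{t_k} - B_{t_{k-1}}$ and $R_k := J_k - G'(X_{t_{k-1}}) B^k$. Suppose that $\| J_k \| \leq C |B^k|$, and that for all $p \geq 2$ and $x \in \bbt$
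\begin{align*}
\bbe[ |R_k(x)|^p \,|\, \calf_{t_{k-1}} ]^{1/p} &\leq C_p \sqrt{\delta} \, \vartheta_{\delta}(X_{t_{k-1}},x),
\\ \big| \bbe[ R_k(x) \,|\, \calf_{t_{k-1}} ] \big| &\leq C \delta \, \vartheta_{\delta}(X_{t_{k-1}},x),
\end{align*}
with constants independent of $\delta$, $k$ and $x$. Then, as $\delta \to 0$, the process $X$ converges uniformly in probability to the solution $V$ of (\ref{aux}) with $G + G'$ in place of $G$ and $V_0 = g$.
\end{lemma}

\begin{proof}
Fix $p \geq 2$, and put
\begin{align*}
e(t) := \sup_{s \leq t} \sup_x \| X_s(x) - V_s(x) \|_p \quad \text{and} \quad \mu(s) := \delta^{\gamma} + (1 \wedge \delta/s)^{1/2}.
\end{align*}
Then $e(T) < \infty$ and $\int_0^T \mu(s)^2 ds \leq C \delta^{2\gamma}$. For $s \in (t_{k-1},t_k]$, estimates (\ref{kernel}) and (\ref{conv-2}), applied to $V$, give
\begin{align}\label{modulus}
\| \vartheta_{\delta}(X_{t_{k-1}},x) \|_p + \| X_{t_{k-1}}(x) - V_s(x) \|_p \leq C(e(s) + \mu(s)).
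\end{align}
With $I$ referring to the equation with coefficient $G$, we have
\begin{align*}
X_t - V_t &= I(X)_t - I(V)_t + \sum_{t_k \leq t} S_{t-t_k} R_k
\\ &\quad + \bigg( \sum_{t_k \leq t} S_{t-t_k} G'(X_{t_{k-1}}) B^k - \int_0^t S_{t-s} G'(V_s) dB_s \bigg).
\end{align*}
We estimate the first difference by (\ref{conv-1}). We split each $R_k$ into its conditional mean and a martingale difference, and use Burkholder's inequality and (\ref{modulus}). The last bracket, evaluated at $x$, is an integral with respect to $B$. By (\ref{kernel}) and (\ref{modulus}), its integrand has $L^p$-norm at most $C(e(s) + \mu(s) + \mu(t-s))$. Altogether
\begin{align*}
e(t)^2 \leq C \delta^{2\gamma} + C \int_0^t (t-s)^{\kappa-1} e(s)^2 ds,
\end{align*}
and hence $e(T) \leq C_p \delta^{\gamma}$.

It remains to move the supremum inside. On each strip $[t_k,t_{k+1}) \times \bbt$, the field $X - V$ is the sum of three terms:
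\begin{itemize}
\item convolutions with bounded integrands, whose H\"older norm on $[0,T] \times \bbt$ is bounded in probability;
\item the term $S_{t-t_k} J_k$, which is bounded by $\max_j \| J_j \|$;
\item the sum $\sum_{j < k} S_{t-t_j} J_j$, which has Lipschitz constant at most $C \delta^{-2} \max_j \| J_j \|$.
\end{itemize}
We have $\max_j \| J_j \| \to 0$. So it suffices to bound $X - V$ on a $\delta^2$-net of each strip and of $\{ T \} \times \bbt$. The total number of points is polynomial in $1/\delta$, and the estimate $e(T) \leq C_p \delta^{\gamma}$ for large $p$ finishes the proof.
\end{proof}

\begin{lemma}\label{lemma-fast}
Let $U$ be an $\bbr^d$-valued admissible function, let $g \in L^{\infty}$, and let $\varrho \to \infty$.
\begin{enumerate}
\item Let $V^{\varrho}$ solve (\ref{SPDE}) from $g$ with the additional drift $\varrho U(V^{\varrho})$. Then $V_{1/\varrho}^{\varrho} \to \exp(U)(g)$ in $L^2(\bbt)$, in probability. If there is no noise and $U$ and $g$ are continuous, the convergence holds in $E$, also for initial values converging to $g$ in $E$.

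\item Let $V^{\varrho}$ solve $dV = (\Delta V + b(V)) dt + \sqrt{\varrho} \, U(V) d\beta^{\varrho}$ from $g$, where $\beta_t^{\varrho} := \varrho^{-1/2} \beta_{\varrho t}$. Then $V_{s/\varrho}^{\varrho} \to Y_s$ in $L^2(\Omega \times \bbt)$, where $dY = U(Y) d\beta$ and $Y_0 = g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_s = s$ in the first case and $\xi = \beta$ in the second, and let $Y_s = g + \int_0^s U(Y) d\xi$. By Lemma \ref{lemma-conv}, the process $Y_s^{\varrho} := V_{s/\varrho}^{\varrho}$ satisfies
\begin{align*}
Y_s^{\varrho} = S_{s/\varrho} g + \int_0^s S_{(s-q)/\varrho} U(Y_q^{\varrho}) d\xi_q + o(1)
\end{align*}
in $L^2(\Omega \times \bbt)$, respectively in $E$, locally uniformly in $s$. By the strong continuity of the semigroup on these spaces, $Y$ satisfies the same relation. Subtract and apply Gronwall's lemma.
\end{proof}

\section{Faces of convex sets}\label{app-faces}

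Let $\Gamma \subset \bbr^d$ be closed and convex. Its faces are closed, and their relative interiors form a partition of $\Gamma$; see \cite[Sec. 18]{Rockafellar}. We denote by $\Gamma_y$ the face which has $y$ in its relative interior.

We recall two classical criteria. By Nagumo's theorem, a Lipschitz vector field leaves $\Gamma$ invariant, globally or within an open set, if and only if there its inner product with every inward normal is nonnegative. Further, a closed set is invariant for a diffusion in $\bbr^d$ with Lipschitz coefficients and generator $\mathcal{L}$ if $\mathcal{L}\varphi(y) \geq 0$ whenever $\varphi \in C^2$ attains its minimum over the set at $y$; see \cite[Thm. 4.5.4]{EK} or \cite{BQRT}.

\begin{lemma}\label{lemma-faces}
For a bounded Lipschitz vector field $\tau$ on $\bbr^d$ with flow $\Phi$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is invariant for $dY = \tau(Y) d\beta$.

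\item[(ii)] $\Phi_s(y) \in \Gamma_y$ for all $y \in \Gamma$ and $s \in \bbr$.

\item[(iii)] For every $y \in \Gamma$ there is $s > 0$ with $y \pm s\tau(y) \in \Gamma$.

\item[(iv)] $\langle p,\tau(\Phi_s(y)) \rangle = 0$ for all $y \in \Gamma$, all inward normals $p$ at $y$, and all $s \in \bbr$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $Y_0 = y$. The variable $Y_t$ has values in $\Gamma$ and mean $y$. If $y$ is not in the relative interior of $\Gamma$, then $Y_t$ lies almost surely in a proper supporting hyperplane at $y$. Iterating this argument gives $Y_t \in \Gamma_y$. By Girsanov's theorem the same holds after adding the drift $\pm \varrho \tau(Y)$. As $\varrho \to \infty$, the value of this process at time $|s|/\varrho$ converges to $\Phi_{\pm|s|}(y)$.

(ii) $\Rightarrow$ (iii), (iv): The vectors $\tau(\Phi_s(y))$ are parallel to $\Gamma_y$, and $y$ lies in the relative interior of $\Gamma_y$.

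(iii) $\Rightarrow$ (ii): The vector $\tau(z)$ is parallel to $\Gamma_z$ for every $z \in \Gamma$. By uniqueness, an integral curve through $z$ thus stays in the relative interior of $\Gamma_z$ on an open time interval. So the set of times $s$ with $\Phi_s(y) \in \Gamma$ is open and closed, and $\Gamma_{\Phi_s(y)}$ is locally constant in $s$.

(iv) $\Rightarrow$ (i): By Nagumo's theorem the flow preserves $\Gamma$. Let $\varphi \in C^2$ attain its minimum over $\Gamma$ at $y$. Then $p := \nabla \varphi(y)$ is an inward normal, and (iv) gives $\langle p,\Phi_s(y) - y \rangle = 0$. Expanding $\varphi(\Phi_s(y)) \geq \varphi(y)$ to second order, we get $D^2\varphi(y)(\tau(y),\tau(y)) \geq 0$. This is the criterion recalled above.
\end{proof}

\end{appendix}

\end{document}
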